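\documentclass[12pt,reqno]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\let\Re\relax
\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\sech}{sech}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}

\title[Branches of Binary Trees and Horton's Law]
{Branches of Binary Trees\\ and the Deviation from Horton's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

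\begin{document}

\begin{abstract}
  The register function (or Horton--Strahler number) splits a binary tree into
  chains called branches. Hackl, Heuberger, and Prodinger found the asymptotic
  expansion of the expected number of branches, including its periodic
  fluctuation, by combining Mellin inversion with singularity analysis. We give
  a short, self-contained proof that needs neither tool. Instead of the numbers
  of branches of each order, we sum their deviations from Horton's law, for
  which a single Gaussian approximation suffices. The error term improves from
  $O(n^{-1}\log n)$ to $O(n^{-1})$.

  The same preliminaries also yield the results of these authors on branches of
  a fixed order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The purpose of this note is to give a simpler proof of the asymptotic formula
for the expected total number of branches in a random binary tree, which is due
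to Hackl, Heuberger, and Prodinger~\cite[Theorem~3]{HHP}. We first describe the
parameter and then outline the argument.

\subsection{Binary Trees}

A binary tree is a single leaf $\square$, or an inner node carrying an ordered
pair of binary trees. A tree of size $n$ has $n$ inner nodes and $n+1$ leaves,
and there are $C_n=\frac{1}{n+1}\binom{2n}{n}$ such trees. Throughout, they are
equally likely.

The \emph{register function} is given by $\Reg(\square)=0$ and, for a tree $T$
with subtrees $T_1$ and $T_2$, by
\[
  \Reg(T)=\begin{cases}
    \Reg(T_1)+1 & \text{if } \Reg(T_1)=\Reg(T_2),\\
    \max\{\Reg(T_1),\Reg(T_2)\} & \text{otherwise.}
  \end{cases}
\]
Label every node with the register function of the subtree rooted there. The
connected components of the set of nodes with label $r$ are chains, the
\emph{$r$-branches}. We write $X_{n;r}$ for their number in a random tree of
size $n$, and $X_n=\sum_{r\ge0}X_{n;r}$ for the total number of branches. In
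particular, $X_{n;0}=n+1$.

\subsection{Horton's Law}

For fixed $r$ and large $n$, there are about four times as many $r$-branches as
$(r+1)$-branches; this is Horton's law of stream numbers for random
trees~\cite{Horton, Shreve}. We measure its failure by
\[ \Delta_{n;r}:=4\,\E X_{n;r+1}-\E X_{n;r}. \]
Summing over $r$ (only finitely many terms are nonzero) gives
\begin{equation}\label{eq:telescope}
  \E X_n=\frac43(n+1)+\frac13\sum_{r\ge0}\Delta_{n;r}.
\end{equation}
So the linear term comes for free. What remains is a sum of bounded terms, and
these only have to be known to first order. We will see that $\Delta_{n;r}$ is
very close to $\varphi(2^r/\sqrt n)$, where $\varphi$ is an explicit function
with limits $\frac12$ at $0$ and $0$ at $\infty$. The roughly $\log_4 n$ terms
with $2^r<\sqrt n$ produce the logarithm in $\E X_n$, and the terms with
$2^r\approx\sqrt n$ produce the fluctuation.

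The proof in~\cite{HHP} inverts a Mellin transform in a complex sector and
shifts the line of integration with the help of growth estimates for $\Gamma$
and $\zeta$. It then translates an infinite series of residues into a singular
expansion and applies singularity analysis; computer algebra is used for the
coefficients. None of these steps occurs here. A Mellin integral does appear,
but only as the formula for a Fourier coefficient.

The main result is Theorem~\ref{thm:total}, and Section~\ref{sec:branches}
contains its entire proof. Section~\ref{sec:fixed} is a supplement on the other
two theorems about trees in~\cite{HHP}; see Table~\ref{tab:results}. The lattice
paths studied in~\cite{HHP} are not considered.

\begin{table}[ht]
  \centering
  \begin{tabular}{|l||cc|}
    \hline
    & this note & in \cite{HHP}\\
    \hline\hline
    deviation $\Delta_{n;r}$, uniformly in $r$
      & Proposition~\ref{prop:deviation} & --\\
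    expectation of $X_n$ & Theorem~\ref{thm:total} & Theorem 3\\
    expectation and variance of $X_{n;r}$
      & Theorem~\ref{thm:fixed} & Theorem 1\\
    limit law of $X_{n;r}$ & Theorem~\ref{thm:limit} & Theorem 2\\
    \hline
  \end{tabular}
  \vspace{1ex}
  \caption{Results: branches of binary trees}
  \label{tab:results}
\end{table}

\section{Branches and the Register Function}\label{sec:branches}

\subsection{Motivation and Preliminaries}

The register function goes back to work of Horton~\cite{Horton} and
Strahler~\cite{Strahler} on river networks. Its average was determined by
Flajolet, Raoult, and Vuillemin~\cite{FRV} and by Kemp~\cite{Kemp}. The
combination of Mellin inversion and singularity analysis used in~\cite{HHP}
follows Flajolet and Prodinger~\cite{FP}; see~\cite{Prodinger} for a recent
application. For Horton's law we refer to the survey~\cite{KZ}.

We count branches by their lowest nodes.

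\begin{definition}
  An \emph{$r$-seed} is a binary tree whose root is its only node with label
  $r$. Let $S_r(z)$ be the generating function of $r$-seeds, where $z$ marks
  leaves.
\end{definition}

Thus $\square$ is the only $0$-seed, and an $(r+1)$-seed is a root with two
subtrees of register function $r$. A node is the lowest node of an $r$-branch
exactly if the subtree rooted there is an $r$-seed.

From now on we put
\[ z=\frac1{4\cosh^2t}. \]
This is the substitution $z=u/(1+u)^2$ of de Bruijn, Knuth, and Rice~\cite{BKR}
with $u=e^{-2t}$. For real $a$ and $b$ we have
\begin{equation}\label{eq:modulus}
  \abs{\cosh(a+ib)}^2=\sinh^2a+\cos^2b,\qquad
  \abs{\sinh(a+ib)}^2=\sinh^2a+\sin^2b.
\end{equation}
In particular, $\Re t\ge1$ implies $\abs z\le1/(4\sinh^21)<1/4$, so that the
generating function of any family of binary trees converges.

\begin{proposition}\label{prop:seeds}
  For $r\ge0$ and $\Re t\ge1$ we have
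  \[ S_r(z)=\frac{\tanh^2t}{4\sinh^2(2^rt)}=z\,\frac{\sinh^2t}{\sinh^2(2^rt)}. \]
\end{proposition}
\begin{remark}
  The recursion below and its solution are classical~\cite{FRV, Kemp}. We
  include the short verification.
\end{remark}
\begin{proof}
  Let $R_r$ count the trees with register function $r$ by leaves, and put
  $D_r=1-2(R_0+\dots+R_{r-1})$. Such a tree is an $r$-seed, or else one of its
  two subtrees has register function $r$ and the other a smaller one. Hence
  \[ D_rR_r=S_r,\qquad S_{r+1}=R_r^2,\qquad D_{r+1}=D_r-2R_r. \]
  We prove the formula for $S_r$ together with $D_r=\tanh t\coth(2^rt)$. Both
  hold for $r=0$. If they hold for $r$, then
  $R_r=\tanh t/(2\sinh(2^{r+1}t))$. Squaring gives $S_{r+1}$, and the identity
  $\coth x-1/\sinh2x=\coth2x$ gives $D_{r+1}$.
\end{proof}

Coefficients will be extracted with the functional
\begin{equation}\label{eq:functional}
  \av{f}:=\frac{4^n}{\pi i\,C_n}\int_{a-i\pi/2}^{a+i\pi/2}f(t)\cosh^{2n}t\,dt,
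  \qquad a=1.
\end{equation}
If $f$ is holomorphic for $\Re t>0$ and has period $\pi i$, then by Cauchy's
theorem any other $a>0$ gives the same value.

\begin{proposition}\label{prop:integral}
  If the power series $F(z)$ converges for $\abs z<1/4$, then
  \begin{equation}\label{eq:extract}
    \frac1{C_n}[z^{n+1}]\frac{F(z)}{\sqrt{1-4z}}=\av[\Big]{\frac{F(z)}{z}}.
  \end{equation}
  Moreover, $\av1=n+1$, $\av{\sinh^2t}=-\frac12$, and
  \begin{equation}\label{eq:expectation}
    \E X_{n;r}=\av[\Big]{\frac{\sinh^2t}{\sinh^2(2^rt)}}.
  \end{equation}
\end{proposition}
\begin{proof}
  By uniform convergence, it suffices to prove~\eqref{eq:extract} for $F=z^j$.
  With $k=n+1-j$, the number $C_n\av{z^{j-1}}$ is the average of
  $(2\cosh t)^{2k}=e^{2kt}(1+e^{-2t})^{2k}$ over the segment, that is, the
  constant term of this series in $e^{-2t}$. It equals $\binom{2k}k$ for $k\ge0$
  and $0$ for $k<0$, and this is $[z^k](1-4z)^{-1/2}$. The choices $F=z$ and
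  $F=\frac14$ give $\av1=n+1$ and $\av{\cosh^2t}=n+\frac12$, so
  $\av{\sinh^2t}=-\frac12$.

  A tree with a distinguished $r$-branch arises in exactly one way by
  substituting an $r$-seed for a distinguished leaf of another tree. There are
  $(k+1)C_k=\binom{2k}k$ trees with one distinguished leaf and $k$ further
  leaves. Therefore $C_n\,\E X_{n;r}=[z^{n+1}]S_r(z)/\sqrt{1-4z}$,
  and~\eqref{eq:expectation} follows from Proposition~\ref{prop:seeds}.
\end{proof}

\subsection{\texorpdfstring{$r$}{r}-branches}

Since $1/\sinh^2x-4/\sinh^22x=\sech^2x$, formula~\eqref{eq:expectation} gives
\begin{equation}\label{eq:deviation-exact}
  \Delta_{n;r}=-\av{\sinh^2t\,\sech^2(2^rt)}.
\end{equation}
Near $t=0$ the weight $\cosh^{2n}t$ is almost Gaussian, and $r$ only enters
through the factor $\sech^2$. This leads to the following definition. We write
$w=1+iy$ with $y\in\R$ and put
\[
  K(y):=-\frac{w^2e^{w^2}}{\sqrt\pi},\qquad
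  \varphi(x):=\int_\R K(y)\sech^2(xw)\,dy\qquad(x>0).
\]

\begin{proposition}\label{prop:phi}
  We have
  \begin{equation}\label{eq:phi-series}
    \varphi(x)=\sum_{\lambda\ge1}(-1)^\lambda\lambda\,(4\lambda^2x^2-2)\,
    e^{-\lambda^2x^2},
  \end{equation}
  and for all $x>0$,
  \begin{equation}\label{eq:phi-bounds}
    \varphi(x)=\tfrac12+O(x^2),\qquad \varphi(x)=O(1/\sinh^2x),\qquad
    \varphi'(x)=O(\min\{1,x^{-2}\}).
  \end{equation}
\end{proposition}
\begin{proof}
  Differentiating $\int_\R e^{w^2-2bw}\,dy=\sqrt\pi\,e^{-b^2}$ twice with
  respect to $b$ gives
  \begin{equation}\label{eq:gauss}
    \int_\R K(y)e^{-2bw}\,dy=\big(\tfrac12-b^2\big)e^{-b^2}.
  \end{equation}
  Now~\eqref{eq:phi-series} follows from the expansion
  $\sech^2(xw)=4\sum_{\lambda\ge1}(-1)^{\lambda-1}\lambda e^{-2\lambda xw}$,
  which converges uniformly in $y$.

  By~\eqref{eq:modulus}, $\abs{\cosh(xw)}\ge\sinh x$ and
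  $\abs{\sinh(xw)}^2\le\sinh^2x+x^2y^2\le\abs w^2\sinh^2x$. Thus
  $\abs{\tanh(xw)}\le\abs w$, and so
  $\abs{\sech^2(xw)}=\abs{1-\tanh^2(xw)}\le2\abs w^2$. Integrating this with
  respect to $x$ gives $\abs{\tanh(xw)}\le2x\abs w^3$. Altogether,
  \begin{equation}\label{eq:sech-bounds}
    \abs{\sech^2(xw)-1}\le4x^2\abs w^6,\qquad
    \abs{\sech^2(xw)}\le\frac1{\sinh^2x}\le\frac1{x^2},
  \end{equation}
  and $\abs{\frac{\partial}{\partial x}\sech^2(xw)}
  \le2\abs w^2\min\{2\abs w^2,x^{-2}\}$. As $K(y)=O(\abs w^2e^{-y^2})$ and
  $\int_\R K=\frac12$ by~\eqref{eq:gauss}, we obtain~\eqref{eq:phi-bounds}.
\end{proof}

The next estimate is the only approximation in $n$ that we need.

\begin{proposition}\label{prop:deviation}
  Let $x=2^r/\sqrt n$. As $n\to\infty$, we have uniformly in $r\ge0$
  \[ \Delta_{n;r}=\varphi(x)+O\Big(\frac{\min\{x^2,x^{-2}\}}{n}\Big). \]
\end{proposition}
\begin{remark}
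  Gaussian approximations are a classical tool for such
  problems~\cite{BKR, Kemp}; there they are applied to binomial coefficients and
  followed by Mellin inversion. Applying them
  to~\eqref{eq:deviation-exact} instead makes the uniformity in $r$ immediate.
\end{remark}
\begin{proof}
  Choose $a=1/\sqrt n$ in~\eqref{eq:functional} and substitute $t=w/\sqrt n$.
  Then~\eqref{eq:deviation-exact} becomes
  $\Delta_{n;r}=\int_\R K_n(y)\sech^2(xw)\,dy$, where
  \[
    K_n(y):=-\frac{4^n}{\pi C_n\sqrt n}\,\sinh^2\frac w{\sqrt n}\,
    \cosh^{2n}\frac w{\sqrt n}\qquad\text{for }\abs y\le\frac{\pi\sqrt n}2
  \]
  and $K_n(y):=0$ otherwise. By Stirling's formula, the fraction in front is
  $\frac n{\sqrt\pi}(1+O(1/n))$. For $\abs y\le\pi\sqrt n/2$, we also get
  from~\eqref{eq:modulus} that
  \begin{equation}\label{eq:tail}
    \abs[\Big]{\cosh\frac w{\sqrt n}}^{2n}
    =\Big(1+\sinh^2\frac1{\sqrt n}-\sin^2\frac y{\sqrt n}\Big)^n
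    \le\Big(1+\frac2n-\frac{y^2}{3n}\Big)^n\le e^{2-y^2/3}.
  \end{equation}
  We claim that
  \begin{equation}\label{eq:kernel}
    K_n(y)-K(y)=O\big(n^{-1}\abs w^6e^{-y^2/3}\big)\qquad(y\in\R).
  \end{equation}
  If $\abs w^4\le n$, then $\log\cosh t=t^2/2+O(t^4)$ and
  $\sinh^2t=t^2(1+O(t^2))$ show that $K_n=K\cdot(1+O(\abs w^4/n))$. If
  $\abs w^4>n$, it is enough that both $K_n$ and $K$ are
  $O(\abs w^2e^{-y^2/3})$, which holds by~\eqref{eq:tail}. This proves the
  claim.

  Finally, $\int_\R K_n=-\av{\sinh^2t}=\frac12=\int_\R K$, and therefore
  \[
    \Delta_{n;r}-\varphi(x)=\int_\R(K_n-K)\sech^2(xw)\,dy
    =\int_\R(K_n-K)\big(\sech^2(xw)-1\big)\,dy.
  \]
  By~\eqref{eq:sech-bounds} and~\eqref{eq:kernel}, the first integral is
  $O(x^{-2}/n)$ and the second is $O(x^2/n)$.
\end{proof}

\subsection{The total number of branches}

It remains to sum over $r$.

\begin{theorem}\label{thm:total}
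  Let $\chi_k=2\pi ik/\log2$. As $n\to\infty$, the total number of branches of a
  random binary tree of size $n$ has expectation
  \[
    \E X_n=\frac{4n}3+\frac16\log_4n-\frac{2\zeta'(-1)}{\log2}
    -\frac\gamma{12\log2}-\frac1{6\log2}+\frac{43}{36}
    +\delta(\log_4n)+O\Big(\frac1n\Big).
  \]
  Here $\delta$ has period $1$ and mean zero, and is given by the absolutely
  convergent series
  \[
    \delta(x)=\frac1{\log2}\sum_{k\ne0}\Gamma\Big(\frac{\chi_k}2\Big)
    \zeta(\chi_k-1)(\chi_k-1)e^{2\pi ikx}.
  \]
\end{theorem}
\begin{remark}
  In~\cite[Theorem~3]{HHP} the error term is $O(n^{-1}\log n)$. The device of
  completing a sum over powers of $2$ to a periodic function goes back at least
  to Hardy~\cite{Hardy}, and it is well known that the resulting Fourier
  coefficients are values of a Mellin transform, cf.~\cite{FGD}.
\end{remark}
\begin{proof}
  For $x>0$ define
  \[
    P(x):=\sum_{r\ge0}\varphi(2^rx)
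    +\sum_{r<0}\Big(\varphi(2^rx)-\frac12\Big)+\frac12\log_2x.
  \]
  By~\eqref{eq:phi-bounds}, both series and their termwise derivatives converge
  locally uniformly, and the second series is $O(x^2)$. If $x$ is doubled, the
  three parts change by $-\varphi(x)$, $\varphi(x)-\frac12$, and $\frac12$. Hence
  $P(2x)=P(x)$.

  Sum Proposition~\ref{prop:deviation} over $r\ge0$. The errors are dominated by
  two geometric series and add up to $O(1/n)$. So~\eqref{eq:telescope} gives
  \begin{equation}\label{eq:almost}
    \E X_n=\frac43(n+1)+\frac16\log_4n+\frac13P(n^{-1/2})+O\Big(\frac1n\Big).
  \end{equation}

  All that is left is to compute $P$. As a continuously differentiable
  $1$-periodic function of $\log_2x$, it is the sum of its absolutely convergent
  Fourier series,
  \[
    P(x)=\sum_{k\in\Z}p_kx^{-\chi_k},\qquad
    p_k=\frac1{\log2}\int_1^2P(x)x^{\chi_k-1}\,dx.
  \]
  Since $2^{\chi_k}=1$, the $r$th summand of $P$ contributes an integral over
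  $[2^r,2^{r+1}]$, and these intervals fit together. Thus
  \begin{equation}\label{eq:unfold}
    p_k\log2=M^*(\chi_k)+\frac12\int_1^2x^{\chi_k-1}\log_2x\,dx,
  \end{equation}
  where
  \[
    M^*(s):=\int_0^1\Big(\varphi(x)-\frac12\Big)x^{s-1}\,dx
    +\int_1^\infty\varphi(x)x^{s-1}\,dx
  \]
  is holomorphic for $\Re s>-2$ by~\eqref{eq:phi-bounds}. For $\Re s>2$, the
  series~\eqref{eq:phi-series} may be integrated term by term, by absolute
  convergence. This yields
  \begin{align*}
    M^*(s)+\frac1{2s}=\int_0^\infty\varphi(x)x^{s-1}\,dx
    &=\sum_{\lambda\ge1}(-1)^\lambda\lambda^{1-s}
      \int_0^\infty(4x^2-2)e^{-x^2}x^{s-1}\,dx\\
    &=(2^{2-s}-1)\,\zeta(s-1)\,(s-1)\,\Gamma\Big(\frac s2\Big)=:M(s).
  \end{align*}
  By analytic continuation, $M^*(s)=M(s)-\frac1{2s}$ holds for $\Re s>-2$.

  For $k\ne0$, the integral in~\eqref{eq:unfold} equals $1/\chi_k$. So
  $p_k=M(\chi_k)/\log2$, and as $2^{2-\chi_k}-1=3$, we obtain
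  $\frac13P(n^{-1/2})=\frac13p_0+\delta(\log_4n)$.

  For $k=0$, the integral equals $\frac12\log2$, and $M^*(0)$ is the derivative
  at $0$ of
  \[ sM(s)=2\,(2^{2-s}-1)\,\zeta(s-1)\,(s-1)\,\Gamma\Big(1+\frac s2\Big). \]
  Because $\zeta(-1)=-\frac1{12}$, this product has the value $\frac12$ at $0$,
  and logarithmic differentiation gives
  \[
    p_0=\frac14+\frac1{2\log2}
    \Big({-\frac43}\log2-12\zeta'(-1)-1-\frac\gamma2\Big).
  \]
  Insert this into~\eqref{eq:almost} and note that
  $\frac43+\frac1{12}-\frac29=\frac{43}{36}$.
\end{proof}

\section{Branches of Fixed Order}\label{sec:fixed}

In this supplement $r$ is fixed, implied constants may depend on $r$, and we
abbreviate $q=4^r$.

\subsection{Expectation and Variance}

Here it is enough to expand the integrand of~\eqref{eq:expectation} in powers
of $\sinh^2t$.

\begin{theorem}\label{thm:fixed}
  For fixed $r\ge0$ and $n\to\infty$,
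  \begin{align*}
    \E X_{n;r}&=\frac nq+\frac16\Big(1+\frac5q\Big)
      +\frac1{20n}\Big(q-\frac1q\Big)
      +\frac1{12n^2}\Big(\frac{5q^2}{21}-\frac{7q}{10}+\frac{97}{210q}\Big)
      +O(n^{-3}),\\
    \V X_{n;r}&=\frac{q-1}{3q^2}\,n-\frac{2q^2-25q+23}{90q^2}
      -\frac{13q^3-14q^2+7q-6}{420q^2n}+O(n^{-2}).
  \end{align*}
\end{theorem}
\begin{remark}
  This is~\cite[Theorem~1]{HHP}. The leading terms are due to Moon~\cite{Moon}.
\end{remark}
\begin{proof}
  Put $\xi=\sinh^2t$ and $m=n+1$. Distinct $r$-seeds in a tree are disjoint.
  Trees with an ordered pair of distinguished leaves, counted by their other
  leaves, have the generating function
  $\frac{d}{dz}(1-4z)^{-1/2}=2(1-4z)^{-3/2}$. Substituting two seeds, and
  using~\eqref{eq:extract} and $1-4z=\tanh^2t$, we find
  \begin{equation}\label{eq:second}
    \E X_{n;r}(X_{n;r}-1)=\av[\Big]{\frac{2S_r(z)^2}{z(1-4z)}}
    =\av[\Big]{\frac{\xi}{2\sinh^4(2^rt)}}.
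  \end{equation}
  For $j\in\Z$, the derivative of the $\pi i$-periodic function
  $\sinh^{2j+1}t\cosh^{2n+1}t$ integrates to zero. This says that
  $(2j+1)\av{\xi^j}+2(m+j)\av{\xi^{j+1}}=0$. Starting from $\av1=m$, we get
  \[
    \av{\xi^{-1}}=2m(m-1),\quad \av\xi=-\frac12,\quad
    \av{\xi^2}=\frac3{4(m+1)},\quad \av{\xi^3}=-\frac{15}{8(m+1)(m+2)}.
  \]
  Next, apply $1/\sinh^2x=x^{-2}-\frac13+\frac{x^2}{15}-\frac{2x^4}{189}+O(x^6)$
  to $q/\sinh^2(2^rt)-1/\sinh^2t$ and insert $t^2=\xi-\xi^2/3+O(t^6)$. The result
  is
  \begin{gather*}
    \frac{q\,\xi}{\sinh^2(2^rt)}=1+a_1\xi+a_2\xi^2+a_3\xi^3+O(t^8),\\
    a_1=-\frac{q-1}3,\qquad a_2=\frac{q^2-1}{15},\qquad
    a_3=-\frac{q^2-1}{45}-\frac{2(q^3-1)}{189}.
  \end{gather*}
  Hence the integrands of~\eqref{eq:expectation} and~\eqref{eq:second} are
  Laurent polynomials in $\xi$ up to a remainder $f$ which is $O(t^{2j})$ in a
  disc $\abs t\le c$, with $j=4$ and $j=3$, respectively. On the segment
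  $t=w/\sqrt n$ we have $f=O(n^2)$ by~\eqref{eq:modulus}, and outside the disc
  we have $n\le\abs w^2/c^2$. So $f=O(n^{-j}\abs w^{2j+4})$ on the whole segment,
  and~\eqref{eq:tail} gives $\av f=O(n^{1-j})$. Consequently,
  \begin{align*}
    q\,\E X_{n;r}&=m-\frac{a_1}2+\frac{3a_2}{4m}-\frac{6a_2+15a_3}{8m^2}
      +O(n^{-3}),\\
    q^2\,\E X_{n;r}(X_{n;r}-1)&=m(m-1)+a_1m-\frac{a_1^2+2a_2}4
      +\frac{3(a_3+a_1a_2)}{4m}+O(n^{-2}),
  \end{align*}
  and these combine to
  \[
    q^2\,\V X_{n;r}=(q-1+2a_1)m-\frac{a_1^2+qa_1+4a_2}2
    +\frac{18a_3+(6a_1+3q+6)a_2}{4m}+O(n^{-2}).
  \]
  Inserting $a_1$, $a_2$, $a_3$, and $m=n+1$ completes the proof.
\end{proof}

\subsection{The Limiting Distribution}

Seeds also give an explicit bivariate generating function. To read off the limit
law we quote a general theorem; this is the only place in this note where we do
so.

\begin{theorem}\label{thm:limit}
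  For fixed $r\ge1$, and uniformly for $x\in\R$,
  \[
    \P\Big(\frac{X_{n;r}-\E X_{n;r}}{\sqrt{\V X_{n;r}}}\le x\Big)
    =\frac1{\sqrt{2\pi}}\int_{-\infty}^xe^{-y^2/2}\,dy+O(n^{-1/2}).
  \]
\end{theorem}
\begin{remark}
  This is~\cite[Theorem~2]{HHP}, where it is derived from a refinement of a
  theorem of Wagner~\cite{Wagner}. The case $r=1$ of the central limit theorem is
  due to Wang and Waymire~\cite{WW}. Yamamoto~\cite{Yamamoto} treats all $r$ by
  moments, without a rate.
\end{remark}
\begin{proof}
  We use the following case of~\cite[Theorem~IX.12]{FS}. Let
  $G(z,v)=\frac12-\frac12\sqrt{Q(z,v)}$ be analytic at $(0,0)$ with nonnegative
  coefficients, and let $Q$ be analytic for $\abs z\le\rho'$ and $v$ near $1$.
  Suppose that $Q(z,1)$ has a unique zero $\rho$ in this disc, which is simple
  and interior, and that $\partial_vQ(\rho,1)\ne0$. Let $\rho(v)$ be the nearby
  zero of $Q(z,v)$, and suppose that $\log\rho(e^s)$ has a nonzero second
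  derivative at $s=0$. Then the distributions with probability generating
  functions $[z^m]G(z,v)/[z^m]G(z,1)$ are, after standardization, asymptotically
  normal with speed of convergence $O(m^{-1/2})$.

  Let $G$ count binary trees, with $z$ marking leaves and $v$ marking $r$-seeds.
  In the decomposition $z+G^2$, only the $r$-seeds themselves receive a wrong
  weight, namely $1$ instead of $v$. So $G=z+G^2+(v-1)S_r$, and $G$ has the
  required form with
  \[
    Q=1-4z-4(v-1)S_r(z)=\tanh^2t\cdot\frac{\cosh^2(2^rt)-v}{\sinh^2(2^rt)}.
  \]
  The function $\sinh^2(2^rt)/\sinh^2t$ is a polynomial in $\cosh^2t=1/(4z)$,
  with zeros $\cos^2(k\pi/2^r)$ for $0<k<2^r$. Hence $S_r$ is rational and has
  no pole in $\abs z\le1/4$, so we may take $\rho=1/4$ and $\rho'$ slightly
  larger. Also $\partial_vQ(\rho,1)=-1/q\ne0$. The zero $\rho(e^s)$ is given by
  $\cosh^2(2^rt)=e^s$ with $t$ near $0$. From
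  $\log\cosh^2x=x^2-x^4/6+O(x^6)$ we obtain
  \[
    -\log\big(4\rho(e^s)\big)=\log\cosh^2t
    =\frac sq+\frac{q-1}{6q^2}\,s^2+O(s^3).
  \]
  As $q>1$, all hypotheses are satisfied.
\end{proof}

\end{document}
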